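\documentclass[12pt]{amsart}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{Remark}[theorem]{Remark}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\numberwithin{equation}{section}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\QP}{\mathbb{QP}^1}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\crr}{cr}

\title{Springborn operations on $q$-rationals via the cross-ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

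\begin{document}

\begin{abstract}
Jouteur, Paris-Romaskevich and Thomas represent each $q$-rational by a circle. They prove that, for a regular pair of rationals, the homothety centers of the two circles are $q$-deformations of the Springborn sum and difference. We derive this theorem from one equality of cross-ratios. The argument needs no hyperbolic geometry, treats both centers at once, and proves a statement valid for every pair of rationals. As an application, we obtain the reduced form of the centers from Cramer's rule.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent\textbf{Context and motivations.}
A rational number $x$ has two $q$-deformations: the right one $[x]_q^\sharp$, due to Morier-Genoud and Ovsienko \cite{MGO}, and the left one $[x]_q^\flat$, developed by Bapat, Becker and Licata \cite{BBL}. For positive real $q\neq 1$, they are the ends of a diameter of a circle $[x]\subset\C$. Jouteur, Paris-Romaskevich and Thomas \cite{JPT} discovered that the homothety centers of two such circles are often $q$-rationals again. The corresponding rationals are given by the operations
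\[
\frac ab\oplus_S\frac cd=\frac{ab+cd}{b^2+d^2}
\qquad\text{and}\qquad
\frac ab\ominus_S\frac cd=\frac{ab-cd}{b^2-d^2},
\]
which they named after Springborn \cite{Springborn}. Their main theorem \cite[Theorem 6.1]{JPT} establishes this for the pairs satisfying a divisibility condition, called regularity.

The proof in \cite{JPT} takes place in the hyperbolic plane. An argument with horocycles, credited there to Springborn, shows that a regular pair is exchanged by an involution of $\PGL_2(\Z)$. This involution is deformed by a theorem of Jouteur \cite{Jouteur}. The $q$-disks are shown to be disjoint, using either the deformed modular surface or the positivity of $q$-Farey determinants. Finally, the homothety centers of disjoint disks are located by means of hyperbolic isometries \cite[Proposition 5.20]{JPT}. The outer center comes from common tangents and an inversion. The inner center requires in addition the common perpendicular, a second inversion and a computation with harmonic points.

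More recently, Ovsienko \cite{Ovsienko} studied cross-ratios of $q$-rationals, including those that mix left and right versions. He asked whether his $q$-cross-ratio could be applied to the Springborn operations. We show that one mixed cross-ratio gives the whole theorem.

\medskip
\noindent\textbf{Summary and results.}
In Section \ref{Sec:circles} we recall the definitions and prove the two elementary facts about $q$-rationals that we use. In Section \ref{Sec:Springborn} we prove the following statement, which involves neither regularity nor involutions.

\begin{introthm}[Theorem \ref{Thm:all-pairs}]\label{Thm:A}
Let $x,y\in\Q$, and let $M\in\GL_2(\Z)$ send $x$ to $y$ without being a translation. If $\det M=1$, the homothety of negative ratio from $[x]$ to $[y]$ sends $[M^{-1}\infty]_q^\sharp$ to $[M\infty]_q^\sharp$. If $\det M=-1$, the homothety of positive ratio sends $[M^{-1}\infty]_q^\flat$ to $[M\infty]_q^\flat$.
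\end{introthm}

The proof writes down the invariance of the cross-ratio of four points: the two ends of $[x]$, the pole of the deformed map, and $\infty$. When $M^{-1}\infty=M\infty$, we get a fixed point of the homothety, and this is the main theorem of \cite{JPT}.

\begin{introthm}[Theorem \ref{Thm:main}]
Let $x,y\in\Q$ be distinct. The inner homothety center of $[x]$ and $[y]$ is $[x\oplus_S y]_q^\sharp$ if the pair is inner regular. Their outer homothety center is $[x\ominus_S y]_q^\flat$ if the pair is outer regular.
\end{introthm}

Two ingredients are taken over from the earlier proof: the integer matrix \eqref{Eq:J} and Jouteur's deformation of $x\mapsto -x$. We verify both directly. The horocycles, the disjointness of the disks and the constructions with isometries are no longer needed. Beyond the definition of $q$-rationals, we quote no result about them.

The proof is complete at the end of Section \ref{Sec:Springborn}. In Section \ref{Sec:reduced} we also shorten the proof of its companion, the reduced form of the centers \cite[Theorem 6.7 and Corollary 6.8]{JPT}. The original argument goes through a case-by-case invariance check, palindromicity of denominators and special values at a sixth root of unity. Ours is an application of Cramer's rule.

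\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item Fractions $\frac ab\in\Q$ are reduced, with $b>0$, and $\QP=\Q\cup\{\infty\}$. Matrices act on points by M\"obius transformations.
\item The letter $s$ is a sign, identified with $\pm1$. The inner case is $s=+$ and the outer case is $s=-$.
\item We abbreviate $x_+=[x]_q^\sharp$ and $x_-=[x]_q^\flat$.
\item In Sections \ref{Sec:circles} and \ref{Sec:Springborn}, $q$ is any positive real number other than $1$. (For $q=1$ the circles shrink to points.)
\item Statement numbers in \cite{JPT} refer to the revised arXiv version.
\end{itemize}

\section{From $q$-rationals to circles}\label{Sec:circles}

\subsection{Definition of $q$-rationals}

The group $\PSL_2(\Z)$ is generated by $T\colon x\mapsto x+1$ and $S\colon x\mapsto -1/x$. Replacing these by
\[
T_q=\begin{pmatrix}q&1\\0&1\end{pmatrix}
\qquad\text{and}\qquad
S_q=\begin{pmatrix}0&-1\\q&0\end{pmatrix}
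\]
defines a projective representation $P\mapsto P_q$. The fixed points of $T_q$ are $\infty_+=\infty$ and $\infty_-=\frac1{1-q}$.

\begin{definition}[\cite{MGO,BBL}]\label{Def:q-rationals}
For $x=P\infty$ with $P\in\PSL_2(\Z)$, the \emph{right} and \emph{left} $q$-deformations of $x$ are $x_+=P_q\infty_+$ and $x_-=P_q\infty_-$.
\end{definition}

\subsection{Circles and homotheties}

The following known fact ensures that the circles and their homothety centers make sense.

\begin{lemma}\label{Lem:circles}
For $x\in\Q$, the points $x_\pm$ are finite, and $x_+-x_-$ has the sign of $1-q$. Moreover, $x\mapsto x_+$ is injective on $\Q$.
\end{lemma}

\begin{proof}
Since $T_q$ is affine and increasing, it is enough to consider positive rationals. By Euclid's algorithm, such a number is $x=W(1)$ for a word $W$ in $T$ and $L=TST\colon x\mapsto\frac{x}{x+1}$. From $1=TS\infty$ we get $1_+=1$ and $1_-=q$, so $x_+=W_q(1)$ and $x_-=W_q(q)$.

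The maps $T_q(t)=qt+1$ and $L_q(t)=\frac{qt}{qt+1}$ are increasing on $(0,\infty)$, with images $(1,\infty)$ and $(0,1)$. This gives the first claim. It also shows that comparing $W_q(1)$ with $1$ tells whether $W$ is empty, starts with $T$ or starts with $L$. By induction, $x_+$ determines $W$.
\end{proof}

For $x\in\Q$, let $[x]\subset\C$ be the circle with diameter $[x_-,x_+]$. Given $x,y\in\Q$ and a sign $s$, let $H_s$ be the real affine map such that
\begin{equation}\label{Eq:H}
H_s(x_+)=y_{-s}\qquad\text{and}\qquad H_s(x_-)=y_s.
\end{equation}
It sends $[x]$ onto $[y]$, and by Lemma \ref{Lem:circles} its ratio has sign $-s$. Thus $H_+$ and $H_-$ are the homotheties of negative and positive ratio from $[x]$ to $[y]$, translations being allowed. If $x\neq y$, neither is the identity, since $H_+$ has negative ratio and $H_-(x_+)=y_+\neq x_+$. Each of them therefore has at most one fixed point in $\C$.

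\begin{definition}\label{Def:centers}
For $x\neq y$, the \emph{inner homothety center} $i([x],[y])$ is the fixed point of $H_+$, and the \emph{outer homothety center} $e([x],[y])$ is the fixed point of $H_-$.
\end{definition}

\subsection{Matrices of determinant $-1$}

The next statement is due to Jouteur \cite[Theorem 1.5]{Jouteur}. We follow her argument, except that we obtain her matrix $N_q$, up to a scalar, as a commutator. This is J\o rgensen's Lie product trick, see \cite{Goldman}.

\begin{proposition}[\cite{Jouteur}]\label{Prop:lift}
For every $M\in\GL_2(\Z)$ of determinant $s$, there is a M\"obius transformation $M_q$ such that $M_q\,x_\pm=(Mx)_{\pm s}$ for all $x\in\QP$.
\end{proposition}

\begin{proof}
For $s=+$, this is Definition \ref{Def:q-rationals}. By composition, it remains to treat the map $N\colon x\mapsto-x$. Put
\[
N_q=T_qS_q-S_qT_q=\begin{pmatrix}q&1-q\\q(1-q)&-q\end{pmatrix},
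\qquad \det N_q=-q(q^2-q+1)\neq0.
\]
By cyclicity of the trace, $N_q$, $N_qT_q$ and $N_qS_q$ are traceless, so they act as involutions. Hence $N_q$ conjugates $T_q$ and $S_q$ to their inverses, just as $N$ does for $T$ and $S$. As M\"obius transformations, this gives
\begin{equation}\label{Eq:N}
N_qP_q=(NPN)_q\,N_q\qquad\text{for all }P\in\PSL_2(\Z).
\end{equation}
The first column of $N_q$ shows that this involution exchanges $\infty_+$ and $\infty_-$. For $x=P\infty$, we conclude that $N_q\,x_\pm=(NPN)_q\,\infty_\mp=(Nx)_\mp$.
\end{proof}

\section{Homothety centers from a cross-ratio}\label{Sec:Springborn}

We first describe the homotheties for an arbitrary pair, and then specialize to regular pairs.

\subsection{Arbitrary pairs}

Recall that M\"obius transformations preserve the cross-ratio
\[
\crr(t_1,t_2;t_3,t_4)=\frac{(t_1-t_3)(t_2-t_4)}{(t_1-t_4)(t_2-t_3)}.
\]

\begin{theorem}\label{Thm:all-pairs}
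Let $x,y\in\Q$, and let $M\in\GL_2(\Z)$ satisfy $Mx=y$. Assume that $M$ does not act as a translation. Put $s=\det M$, $u=M^{-1}\infty$ and $v=M\infty$. Then $u_s$ is finite, and
\[
H_s(u_s)=v_s.
\]
\end{theorem}

\begin{proof}
Either $u\in\Q$, or $u=\infty$ and $s=-$. In both cases $u_s$ is finite. By Proposition \ref{Prop:lift},
\[
M_q\colon\ (x_+,\,x_-,\,u_s,\,\infty)\longmapsto(y_s,\,y_{-s},\,\infty,\,v_s).
\]
The four points on the left are distinct, because $x_+\neq x_-$ are finite and have finite images. Equating the two cross-ratios gives
\begin{equation}\label{Eq:cross-ratio}
\frac{x_+-u_s}{x_--u_s}=\frac{y_{-s}-v_s}{y_s-v_s}.
\end{equation}
By \eqref{Eq:H}, this says that $v_s$ divides the segment from $H_s(x_+)$ to $H_s(x_-)$ in the ratio in which $u_s$ divides the segment from $x_+$ to $x_-$. Since $H_s$ is affine, $H_s(u_s)=v_s$.
\end{proof}

Every pair $(x,y)$ admits infinitely many such matrices $M$, of either determinant. Even the case $x=y$ has some content.

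\begin{example}
Take $x=y=\frac ab$ and $M=\left(\begin{smallmatrix}1-nab&na^2\\-nb^2&1+nab\end{smallmatrix}\right)$ with $n\in\Z\setminus\{0\}$. Then $H_+(t)=x_++x_--t$, and Theorem \ref{Thm:all-pairs} reads
\[
\left[\frac ab+\frac1{nb^2}\right]_q^\sharp+\left[\frac ab-\frac1{nb^2}\right]_q^\sharp
=\left[\frac ab\right]_q^\sharp+\left[\frac ab\right]_q^\flat .
\]
\end{example}

\subsection{Regular pairs}

\begin{definition}[\cite{JPT}]
A pair of distinct rationals $\left(\frac ab,\frac cd\right)$ is \emph{inner regular} (for $s=+$) or \emph{outer regular} (for $s=-$) if
\[
\gcd(ab+s\,cd,\ b^2+s\,d^2,\ a^2+s\,c^2)=\lvert ad-bc\rvert.
\]
\end{definition}

\begin{theorem}\label{Thm:main}
Let $x=\frac ab$ and $y=\frac cd$ be distinct rationals. Then
\begin{align*}
i([x],[y])&=[x\oplus_S y]_q^\sharp &&\text{if $(x,y)$ is inner regular,}\\
e([x],[y])&=[x\ominus_S y]_q^\flat &&\text{if $(x,y)$ is outer regular.}
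\end{align*}
\end{theorem}

The idea is to apply Theorem \ref{Thm:all-pairs} to a matrix for which $u=v$. We use the one from \cite[Section 5.3]{JPT}.

\begin{proof}
Let $s$ be the sign corresponding to the case considered. By regularity, the matrix
\begin{equation}\label{Eq:J}
J=\frac1{ad-bc}\begin{pmatrix}ab+s\,cd&-(a^2+s\,c^2)\\ b^2+s\,d^2&-(ab+s\,cd)\end{pmatrix}
\end{equation}
has integer entries. Multiplying out gives $J\binom ab=s\binom cd$ and $J\binom cd=-\binom ab$. Hence $\det J=s$, and $J$ acts as an involution exchanging $x$ and $y$. In particular, it is not a translation, and
\[
J^{-1}\infty=J\infty=\frac{ab+s\,cd}{b^2+s\,d^2}=:z.
\]
By Theorem \ref{Thm:all-pairs}, $z_s$ is a finite fixed point of $H_s$. By Definition \ref{Def:centers}, it is the required center.
\end{proof}

\begin{Remark}
For $M=J$, Equation \eqref{Eq:cross-ratio} is a projective form of the classical fact that the center of an inversion exchanging two circles is one of their homothety centers. In this form it does not depend on the relative position of the circles, nor on the orientation of the involution. This is why a single argument covers both centers.
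\end{Remark}

\section{Application: reduced form}\label{Sec:reduced}

We now write the centers as reduced fractions. In this section $q$ is a formal parameter; the proof of Proposition \ref{Prop:lift} holds unchanged over $\Q(q)$. Let $\Lambda=\Z[q,q^{-1}]$, and write $\equiv_q$ for equality up to a unit $\pm q^k$ of $\Lambda$. A vector of $\Lambda^2$ is \emph{reduced} if its entries are coprime. Each point of the projective line over $\Q(q)$ is represented by a reduced vector, unique up to a unit.

For $P\in\PSL_2(\Z)$, we view $P_q$ as a product of the matrices $T_q^{\pm1}$ and $S_q^{\pm1}$. It lies in $\GL_2(\Lambda)$, so it preserves reduced vectors. In particular, $P_q\binom10$ and $P_q\binom1{1-q}$ are reduced vectors for $(P\infty)_+$ and $(P\infty)_-$, and their determinant is a unit times $1-q$.

Keep the notation $x,y,z,s,J$ of the proof of Theorem \ref{Thm:main}. Choose reduced vectors $X_\pm=\binom{A_\pm}{B_\pm}$, $Y_\pm=\binom{C_\pm}{D_\pm}$ and $Z_s$ for $x_\pm$, $y_\pm$ and $z_s$. Define units $\eta_x,\eta_y$ by
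\[
\det(X_+,X_-)=\eta_x(1-q)\qquad\text{and}\qquad\det(Y_+,Y_-)=\eta_y(1-q).
\]
In the normalization of \cite{JPT}, these units are written $q^{\varepsilon_1}$ and $q^{\varepsilon_2}$. Put $\Delta=\det(X_+,Y_{-s})$. This is the $q$-Farey determinant $d_F^{\sharp\flat}$ for $s=+$, and $d_F^{\sharp\sharp}$ for $s=-$.

\begin{theorem}[{\cite[Theorem 6.7 and Corollary 6.8]{JPT}}]\label{Thm:reduced}
If the pair $(x,y)$ is regular for the sign $s$, then
\[
\begin{pmatrix}\eta_yA_+B_-+s\,\eta_xC_{-s}D_s\\[2pt] \eta_yB_+B_-+s\,\eta_xD_+D_-\end{pmatrix}\equiv_q\Delta\,Z_s,
\]
so the two entries have greatest common divisor $\Delta$. Moreover, $\Delta$ divides $\eta_yA_+A_-+s\,\eta_xC_+C_-$. Finally, $\det(X_-,Y_s)\equiv_q\Delta$ if $s=+$, and $\det(X_-,Y_s)\equiv_q(q^2-q+1)\Delta$ if $s=-$.
\end{theorem}

The idea is to expand the columns of $J_q$ in the basis $(X_+,Y_{-s})$.

\begin{proof}
Take for $J_q$ a matrix of the form $P_q$ if $s=+$, and $P_qN_q$ if $s=-$. Comparing determinants shows that \eqref{Eq:N} holds for matrices up to a unit. Since $N_q\binom10=q\binom1{1-q}$, it follows that $J_q$ sends the reduced vector of any right $q$-rational to a reduced vector. Together with Proposition \ref{Prop:lift}, this gives
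\[
J_q\tbinom10\equiv_q Z_s,\qquad J_qX_+=\alpha Y_s,\qquad J_qY_{-s}=\beta X_-,
\]
where $\alpha$ is a unit and $\beta\in\Q(q)$.

The map $J_q$ exchanges $x_+$ and $y_s$, which are distinct since they specialize to $x$ and $y$ at $q=1$. Hence $J_q$ is traceless, that is,
\begin{equation}\label{Eq:traceless}
\det(J_qU,V)+\det(U,J_qV)=0\qquad\text{for all vectors }U,V.
\end{equation}
For $(U,V)=(X_+,Y_{-s})$, this reads $s\,\alpha\eta_y+\beta\eta_x=0$. So $\beta$ is a unit too. By Cramer's rule and \eqref{Eq:traceless}, every vector $U$ satisfies
\begin{align*}
\Delta\,J_qU&=\det(J_qU,Y_{-s})\,X_++\det(X_+,J_qU)\,Y_{-s}\\
&=-\beta\det(U,X_-)\,X_++\alpha\det(U,Y_s)\,Y_{-s}\\
&=-\frac{\beta}{\eta_y}\Big(\eta_y\det(U,X_-)\,X_++s\,\eta_x\det(U,Y_s)\,Y_{-s}\Big).
\end{align*}
Taking $U=\binom10$ proves the first claim. For $U=\binom01$, the first coordinate proves the second, as $J_q$ has entries in $\Lambda$. The last claim follows from $\Delta\det J_q=\alpha\beta\det(Y_s,X_-)$, because $\det J_q$ is a unit for $s=+$, and a unit times $q^2-q+1$ for $s=-$.
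\end{proof}

\end{document}
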